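# The complete tachyon spectrum of heterotic and type II strings in a uniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract**

Russo and Tseytlin showed that a uniform magnetic field $f$, however weak, gives complex energies to infinitely many states of two non-supersymmetric heterotic models. The growth rates of their states do not exceed $2/\sqrt{\alpha'}$. We determine all complex energies of these models, and of the type II model, for any field and any toroidal compactification. The growth rates turn out to be unbounded, even for neutral strings and in the supersymmetric models that were regarded as stable. For a generic field the complex energies fill exactly a family of vertical segments, which end on $\mathrm{Re}\,E^2=-2/\alpha'$ or on $\mathrm{Re}\,E^2=0$. In a weak field every complex-energy state, apart from those of finitely many light species, has mean square radius above $4/f^2-8\alpha'$. The leading term is optimal and is the squared radius of the closed null circles of the background.

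## 1. Introduction

A uniform magnetic field, accompanied by a rotating metric and an antisymmetric tensor, is an exact closed string background [3] on which the string can be quantized in terms of free oscillators [2]. Its heterotic and type II versions were solved by Russo and Tseytlin [1]. In the two 'right' heterotic models they found, besides the Nielsen–Olesen mode [4], infinitely many states of large charge and spin with complex energy $E$. All these tachyons have no left-moving excitations and obey $|\mathrm{Im}\,E|\le 2/\sqrt{\alpha'}$. The type II, 'left' heterotic and 'left-right symmetric' heterotic models preserve some supersymmetry, and were concluded to have no tachyons. David [5] later studied the condensation of the lowest tachyon.

The solution depends on a twist $\gamma=\frac12\alpha' f(Q+E)$, where $Q$ is the charge. Refs. [1,5] work with $0<\gamma<1$ and regard the other intervals as similar. For real $\gamma$ those intervals are well understood. They were treated for flux tubes in [6], and they are the spectrally flowed sectors of the Nappi–Witten model [7]. Brace, Herdeiro and Hirano [8] included them in the type II model and pointed to a possible loss of unitarity, but, as noted in [9], found no tachyons.

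In a different background, a Gödel deformation of $AdS_3$, Israël [9] found complex energies in the long string continuum, with or without supersymmetry, and attributed them to closed timelike curves. Such a connection was also proposed for other systems in [10].

The question considered here is what the full set of complex energies in the uniform field is. Since $\gamma$ depends on $E$, the Fock space must be determined together with the energy. We shall see that for $|\mathrm{Re}\,\gamma|>1$ the left-moving level is unbounded below. The positivity arguments of [1] then fail, and level matching no longer restricts the right-movers.

This leads to a closed list of all complex energies of the right heterotic and type II models, eq. (3.13). For all but countably many fields they form exactly the set

$$
\mathrm{Re}\,E=-fJ,\qquad 0<(\mathrm{Im}\,E)^2<f^2J^2+\begin{cases}2/\alpha', & J\in\mathbf Z+\frac12,\\ 0,& J\in\mathbf Z.\end{cases}\tag{1.1}
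$$

For every field with $0<\alpha'f^2<2$, all five models of [1] have neutral states with arbitrarily large $\mathrm{Im}\,E$.

We shall also obtain two results on weak fields. First, any particle of mass $M<|Q|$ has Landau levels whose growth rate tends to $\sqrt{Q^2-M^2}$ as $f\to0$. Large charges are therefore not needed, even when the gauge symmetry is broken. Second, all complex-energy states except those of a few light species extend to the radius where circles become timelike. This includes the higher-level tachyons of [1].

As in [1], we work at tree level in the light-cone gauge, and a tachyon means a normalizable solution of the Virasoro conditions with non-real energy.

Section 2 describes the models. In Section 3 we quantize them for complex $\gamma$, list the complex energies and derive (1.1). Section 4 deals with weak fields. The remaining heterotic models, and fields in several planes, are treated in Section 5. Section 6 contains concluding remarks.

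## 2. The background and the string models

We set $\alpha'=2$ and take $f>0$. The four-dimensional metric is

$$
ds^2=-\left(dt+\tfrac12f\rho^2d\varphi\right)^2+d\rho^2+\rho^2d\varphi^2+dx_3^2 . \tag{2.1}
$$

The gauge potential and $B_{\varphi t}$ are proportional to $f\rho^2$, and the dilaton is constant. Since $g_{\varphi\varphi}=\rho^2(1-f^2\rho^2/4)$, circles of radius $\rho>2/f$ are timelike.

The internal momenta $p=(p_L,p_R)$ lie in an even self-dual lattice $\Gamma$, at an arbitrary point of the moduli space [11]. The magnetic $U(1)$ is specified by a unit vector $e$ in the left-moving space, and we write

$$
Q=e\cdot p_L,\qquad p_\perp^2=p_L^2-Q^2 .
$$

Let $y$ be the coordinate along $e$, and put $u=y-t$, $v=y+t$, $x=\rho e^{i\varphi}$. Up to free fields, the action is [1]

$$
I=\frac1{2\pi}\int d^2\sigma\Big[\partial_+u\,\partial_-v+\partial_+x\,\partial_-x^*+\tfrac i2f\partial_+u\,(x\partial_-x^*-x^*\partial_-x)+\lambda^*\partial_+\lambda+if\partial_+u\,\lambda^*\lambda\Big]. \tag{2.2}
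$$

Here $0<\sigma\le\pi$, $\partial_\pm=\frac12(\partial_\tau\pm\partial_\sigma)$, and $\lambda$ is the right-moving partner of $x$.

Of the internal fields, only the current $\partial_+y$ enters the interaction. The solution is thus the same for every $e$, and the Kaluza–Klein and gauge sector embeddings of [1] are two choices of $e$. The action (2.2) also describes the type II model, whose left-moving fermions are free in the light-cone gauge. Until Section 5, 'heterotic' means right heterotic.

In the light-cone gauge $\partial_+u=2(Q+E)$ [1], so the transverse fields depend on the background only through

$$
\gamma=f(Q+E). \tag{2.3}
$$

Let $K$ be the spin carried by $\lambda$. Let $n_L$ and $n_R$ be the flat-space levels of all oscillators other than those of $x$, with the usual normal ordering constants included. After the GSO projection both are integers, and

$$
n_L\ge-1\ \ \text{(heterotic)},\qquad n_L\ge0\ \ \text{(type II)}, \tag{2.4}
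$$

$$
\text{NS}:\ K\in\mathbf Z,\ \ n_R\ge\tfrac12(K^2-1);\qquad \text{R}:\ K\in\mathbf Z+\tfrac12,\ \ n_R\ge\tfrac12\left(K^2-\tfrac14\right). \tag{2.5}
$$

NS and R always refer to the right-movers. The bounds (2.5) follow by filling the lowest modes of $\lambda$.

Every integer allowed by (2.4) and (2.5) occurs. For even $K$ the lowest value of $n_R$ needs one further fermionic oscillator, and the higher values are reached with oscillators of $x_3$.

## 3. Solution of the models for complex energy

### 3.1. Normalizable states and Virasoro operators

Expand $x=\sum_{n\in\mathbf Z}x_n(\tau)e^{-2in\sigma}$ with $x_n=\rho_ne^{i\varphi_n}$. Up to a total derivative, (2.2) gives for each mode

$$
L_n=\tfrac18\left[\dot\rho_n^2+\rho_n^2(\dot\varphi_n+2\gamma)^2\right]-\tfrac12(n-\gamma)^2\rho_n^2 .
$$

Its Hamiltonian is $2h_n$, where

$$
h_n=-\Delta_n+\tfrac14(n-\gamma)^2\rho_n^2-\gamma\ell_n,\qquad \ell_n=-i\,\partial/\partial\varphi_n , \tag{3.1}
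$$

and $\Delta_n$ is the Laplacian in the $x_n$-plane. In these variables the Virasoro operators of [1] are

$$
\begin{aligned}
L_0+\tilde L_0&=-E^2+p_3^2+\tfrac12(p_L^2+p_R^2)+n_L+n_R-2\gamma K+\sum_n(h_n-|n|),\\
L_0-\tilde L_0&=\tfrac12(p_R^2-p_L^2)+n_R-n_L+\sum_n n\,\ell_n .
\end{aligned}\tag{3.2}
$$

The sums are cut off symmetrically in $n$. No Fock space has been chosen so far.

We look for solutions of $L_0=\tilde L_0=0$ with $p\in\Gamma$, real $p_3$ and $\mathrm{Im}\,E\neq0$. The wave function is to be a product of square-integrable eigenfunctions of the $h_n$ and $\ell_n$, with finitely many modes excited.

At fixed $\ell_n$, (3.1) is an oscillator of complex frequency, whose eigenfunctions are known [12]. Put $g=\mathrm{Re}\,\gamma$. If $g$ is an integer, the mode $n=g$ is an inverted oscillator and has no square-integrable eigenfunction. We may therefore assume

$$
w<g<w+1,\quad w\in\mathbf Z,\qquad \epsilon_n\equiv\mathrm{sign}(n-g),\qquad \omega_n\equiv\epsilon_n(n-\gamma).
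$$

Then $\mathrm{Re}\,\omega_n>0$. The radial solution regular at the origin grows like $e^{\omega_n\rho_n^2/4}$ unless its hypergeometric series terminates. The eigenfunctions are thus

$$
e^{i\ell_n\varphi_n}\rho_n^{|\ell_n|}\,L_j^{|\ell_n|}\!\left(\tfrac12\omega_n\rho_n^2\right)e^{-\omega_n\rho_n^2/4},\qquad j=0,1,2,\dots,
$$

where $L_j^{|\ell|}$ is a Laguerre polynomial. Define occupation numbers $\nu_n,\tilde\nu_n\ge0$ by $\nu_n+\tilde\nu_n=2j+|\ell_n|$ and $\ell_n=\epsilon_n(\nu_n-\tilde\nu_n)$. On these functions

$$
-\Delta_n+\tfrac14\omega_n^2\rho_n^2=\omega_n(\nu_n+\tilde\nu_n+1), \tag{3.3}
$$

$$
h_n=n\epsilon_n(\nu_n+\tilde\nu_n+1)-2\gamma\epsilon_n\left(\nu_n+\tfrac12\right).
$$

The zero-point sums are $\sum_n\epsilon_n=-2w-1$ and $\sum_n(n\epsilon_n-|n|)=-w(w+1)$. Substituting into (3.2), we find

$$
L_0=\tfrac12(-E^2+p_3^2+p_R^2)+N_R-\gamma J,\qquad
\tilde L_0=\tfrac12(-E^2+p_3^2+p_L^2)+N_L-\gamma J, \tag{3.4}
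$$

where

$$
J=\sum_n\epsilon_n\nu_n+K-w-\tfrac12, \tag{3.5}
$$

$$
N_R=n_R+\sum_n n\epsilon_n\nu_n-\tfrac12w(w+1),\qquad
N_L=n_L+\sum_n n\epsilon_n\tilde\nu_n-\tfrac12w(w+1). \tag{3.6}
$$

Note that $J\in\mathbf Z+\frac12$ in the NS sector and $J\in\mathbf Z$ in the R sector.

For $w=0$ these are the operators $\hat J_R,\hat N_R,\hat N_L$ of [1], and $\nu_0$ is the Landau level. Changing $w$ affects only finitely many modes, so it introduces no new ordering ambiguity. As a check, every $w$ has a Ramond state with $K=w+\frac12$ and $N_R=J=0$, as world-sheet supersymmetry requires.

The formulas are invariant under the reflection

$$
(p,E,K,J,n)\to-(p,E,K,J,n),\qquad w\to-w-1. \tag{3.7}
$$

### 3.2. The list of complex energies

The difference of the two constraints is the level matching condition

$$
N_R-N_L=\tfrac12(p_L^2-p_R^2). \tag{3.8}
$$

Using (2.3), the condition $\tilde L_0=0$ becomes

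$$
(E+fJ)^2=p_3^2-\kappa^2,\qquad \kappa^2\equiv-2N_L-p_\perp^2-(Q-fJ)^2 . \tag{3.9}
$$

The energy is complex exactly when $\kappa^2>p_3^2$. In that case $\mathrm{Re}\,E=-fJ$, and

$$
g=f(Q-fJ). \tag{3.10}
$$

So $Q$ and $J$ determine the sector $w$ in which the state must be built. By (3.8) and (3.10), we can also write

$$
\kappa^2=f^2J^2-p_R^2-2(N_R-gJ). \tag{3.11}
$$

Let us fix $p$ and $J$, with $g\notin\mathbf Z$, and find the possible values of $N_R-gJ$. Define

$$
m=\begin{cases}w,&J\le0,\\ w+1,&J>0,\end{cases}\qquad s=|g-m|\in(0,1).
$$

For either choice of $m$ one has $(n-m)\epsilon_n=|n-m|$ and $m(w+\frac12)-\frac12w(w+1)=\frac12m^2$. Hence

$$
N_R-gJ=s|J|+N',\qquad N'\equiv N_R-mJ=\sum_n|n-m|\,\nu_n+n_R-mK+\tfrac12m^2 . \tag{3.12}
$$

In the NS sector, (2.5) gives $N'\ge\frac12(K-m)^2-\frac12$, and $N'\in\mathbf Z+\frac12m^2$. In the R sector, $N'\ge\frac12(K-m)^2-\frac18\ge0$, and $N'\in\mathbf Z$. It follows that

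$$
N'=r-\tfrac12\theta,\qquad r=0,1,2,\dots,
$$

where $\theta=1$ in the NS sector with $m$ odd, and $\theta=0$ otherwise. The dependence on the parity of $m$ is the reversal of the GSO projection known from [6].

Every $r$ is realized by a right-moving state with the given $J$. Take $\nu_n=0$ for $n\ne m$, and

$$
\text{NS}:\ K=m,\ \ \nu_m=|J|-\tfrac12;\qquad \text{R}:\ K=w+\tfrac12,\ \ \nu_m=|J|.
$$

These values satisfy (3.5). The lowest $n_R$ allowed by (2.5) gives $r=0$, and raising $n_R$ gives the rest. Eqs. (3.9)–(3.12) now yield

$$
\boxed{\,E=-fJ\pm i\sqrt{f^2J^2-2s|J|-2r+\theta-p_R^2-p_3^2}\,} \tag{3.13}
$$

It remains to decide when a left-moving state satisfying (3.8) exists.

Suppose first that $|g|>1$. Then $\epsilon_1=\epsilon_{-1}$, so one of the quanta $\tilde\nu_{\pm1}$ raises $N_L$ by one and the other lowers it by one. Thus $N_L$ takes every integer value, and (3.8) can always be solved.

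Suppose next that $|g|<1$. Then $n\epsilon_n=|n|$ and $w(w+1)=0$, so $N_L\ge n_L$. By (3.9), a complex energy requires $N_L<0$. This is impossible in the type II model, and it forces $N_L=-1$ in the heterotic one.

We conclude that *every complex energy is given by (3.13), with $p\in\Gamma$, $J\in\frac12\mathbf Z$, integer $r\geq0$, non-integer $g=f(Q-fJ)$ and a positive radicand. If $|g|>1$, all these values occur, in both the heterotic and the type II model. If $|g|<1$, they occur only in the heterotic model, and exactly when*

$$
r-\tfrac12\theta+mJ=\tfrac12(p_L^2-p_R^2)-1 .
$$

The tachyons of [1] belong to the last case, in which (3.9) gives $\kappa^2\le2$.

The following example with $|g|>1$ can be checked directly against (3.4)–(3.6). Take the type II model with

$$
f=\tfrac12,\quad p=0,\quad p_3=0,\quad w=1,\quad K=1,\quad n_L=n_R=0,\quad \nu_1=\tilde\nu_1=4 .
$$

Then $J=-\frac92$ and $N_L=N_R=-5$. Both constraints reduce to $E^2-\frac92E+10=0$, so

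$$
E=\tfrac14\left(9\pm i\sqrt{79}\right).
$$

This gives $g=\frac98$, consistent with $w=1$. The supersymmetric type II model therefore has tachyons.

All these solutions are continuously connected to ordinary string states. If $p_3^2$ is raised slightly above $\kappa^2$, then $E$ and $\gamma$ become real while $w$ stays the same. Eq. (3.9) is then a tachyonic dispersion relation along the field, for a state of the usual spectrally flowed Fock space.

### 3.3. Growth rates and the range of the complex spectrum

Fix any $p\in\Gamma$, and take $r=0$, $p_3=0$. Since $s<1$, every sufficiently large $|J|$ with $g\notin\mathbf Z$ gives a state with

$$
f^2J^2-2|J|-p_R^2<(\mathrm{Im}\,E)^2<f^2J^2+1 . \tag{3.14}
$$

Successive values of $g$ differ by $f^2/2$. There are therefore infinitely many such $J$, unless both $f^2\in2\mathbf Z$ and $fQ\in\mathbf Z$. Apart from this resonance, which needs $f^2\ge2$, *every charge sector contains states of arbitrarily large growth rate, with $|\mathrm{Im}\,E|/|\mathrm{Re}\,E|\to1$.*

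Consider in particular $p=0$ and $f<1$. For each odd $m\ge1$ there is a negative $J\in\mathbf Z+\frac12$ with $m<f^2|J|\le m+f^2$. For $r=0$ it has $\kappa^2\ge f^2(|J|-1)^2+1-f^2>0$, and in a weak field

$$
E\simeq(1\pm i)\,m/f .
$$

In the heterotic model these states can be built from $x$ and $\lambda$ alone. They are therefore present for any internal conformal theory that supplies the current $\partial_+y$.

We now derive (1.1). For $J=0$ the radicand in (3.13) is not positive, and for $J\neq0$ we have $s|J|>0$. So for every field the complex energies lie in the set (1.1).

For the converse, call the field *generic* if $fe$ is not a rational multiple of $q_L$ for any $q\in\Gamma$. This excludes countably many vectors $fe$. Let $d_L$ and $d_R$ be the dimensions of the left and right charge spaces, and consider the homomorphism

$$
\Gamma\to\mathbf R^{d_R}\times\mathbf R/2\mathbf Z,\qquad p\mapsto(p_R,\ fQ\bmod2).
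$$

By Kronecker's theorem, the closure of its image is the common kernel of the characters that are trivial on the image. A character is labelled by $\xi\in\mathbf R^{d_R}$ and $c\in\mathbf Z$, and takes the value $\exp 2\pi i(\frac12cfQ-\xi\cdot p_R)$. Since $\Gamma$ is self-dual, it is trivial on the image only if $(\frac12cfe,\xi)\in\Gamma$. For a generic field this forces $c=0$.

The closure thus contains $\{0\}\times\mathbf R/2\mathbf Z$. In other words, $p_R$ can be made arbitrarily small while $fQ$ approaches any prescribed value mod 2.

We can make $Q$ large at the same time. The one-parameter subgroup $a\mapsto((ae,0),fa)$ of the compact group $(\mathbf R^{d_L+d_R}/\Gamma)\times\mathbf R/2\mathbf Z$ returns arbitrarily close to the identity at arbitrarily large $a$. This gives vectors $q\in\Gamma$ close to $(ae,0)$, with $fe\cdot q_L$ close to $2\mathbf Z$. Adding such a $q$ to $p$ increases $Q$ by about $a$, and changes $p_R$, $p_\perp$ and $fQ\bmod 2$ as little as we wish.

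Now fix $J\ne0$. Choose $p$ so that $g>1$, $m$ is odd, and both $s$ and $p_R$ are arbitrarily small. For $r=0$ and $p_3=0$, the radicand in (3.13) then approaches $f^2J^2+1$ in the NS sector and $f^2J^2$ in the R sector. Increasing $p_3$ lowers it continuously to zero.

Hence *for a generic field the set of complex energies is exactly (1.1), in both the heterotic and the type II model, whatever the moduli of the torus.*

## 4. Tachyons in a weak field

### 4.1. Particles of fixed charge

The states with $w=0,-1$ are Landau levels of the particles of the $f=0$ theory. Such a particle has mass and right-moving spin

$$
M^2=p_L^2+2N_L=p_R^2+2N_R,\qquad S=K+\sum_{n\neq0}\epsilon_n\nu_n .
$$

Writing $l=\nu_0$, we have $J=S-\frac12-l$ for $w=0$ and $J=S+\frac12+l$ for $w=-1$. Eqs. (3.9) and (3.11) become

$$
\kappa^2=Q^2-M^2-(Q-fJ)^2=f^2J^2+2gJ-M^2 . \tag{4.1}
$$

If $M\ge|Q|$, none of these levels is complex.

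Let $M<|Q|$. By (3.7) we may assume $Q<0$, and we take $w=0$. For small $f$, the quantity $Q-fJ$ is negative at $l=0$, and it increases with $l$ in steps of $f$. So some $l$ gives $0<Q-fJ\le f$. For this level $0<g\le f^2<1$, as $w=0$ requires, and

$$
Q^2-M^2-f^2\le\kappa^2<Q^2-M^2 . \tag{4.2}
$$

Thus *in a sufficiently weak field a particle has complex Landau levels if and only if $M<|Q|$, and its largest growth rate tends to $\sqrt{Q^2-M^2}$ as $f\to0$.* The condition $M<|Q|$ is the strict form of the inequality in the weak gravity conjecture [13]. The spin plays no role in it.

An example is a gauge boson made massive by Wilson lines. It has $N_L=-1$, $N_R=0$ and $M=|p_R|$. If $e$ points along $p_L$, then $Q^2-M^2=2$, and the growth rate tends to $2/\sqrt{\alpha'}$ for any value of $M$.

It was suggested in [1] that breaking the gauge symmetry and discarding states of large charge would leave a finite critical field. Eq. (4.2) shows that this is not so for the tree-level spectrum.

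### 4.2. The size of the tachyonic states

Take the expectation value of (3.3) in the $L^2$ norm. The term $\langle-\Delta_n\rangle$ is real and $\mathrm{Im}\,\omega_n\ne0$, so the imaginary part gives

$$
\langle\rho_n^2\rangle=\frac{2(\nu_n+\tilde\nu_n+1)}{|n-g|}.
$$

The mean square distance of the string from the axis is $\sum_n\langle\rho_n^2\rangle$. We drop the zero-point part, which is positive and diverges logarithmically as in flat space. We also drop $\tilde\nu_0$, which only moves the centre of the orbit. This defines the mean square radius

$$
\mathcal R^2=\sum_n\frac{2\nu_n}{|n-g|}+\sum_{n\ne0}\frac{2\tilde\nu_n}{|n-g|}. \tag{4.3}
$$

We shall show that *for $f\le\frac16$ every complex-energy state obeys*

$$
\mathcal R^2>\frac4{f^2}-16=\frac4{f^2}-8\alpha', \tag{4.4}
$$

*unless it is a Landau level of a particle with $M^2<2$.* The excluded particles have $N_R=0$, $p_R^2<2$ and $p_L^2<4$, so they are finite in number. They include the gauge bosons that carry the Nielsen–Olesen mode. By (3.7) it suffices to treat $w\ge0$.

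Let $w\ge1$. By (3.9) and (3.10), $\kappa^2>0$ implies $-N_L>g^2/2f^2$. Then (3.6) and $n_L\ge-1$ give

$$
\sum_{n=1}^wn\tilde\nu_n>\frac{g^2}{2f^2}-\tfrac12w(w+1)-1 .
$$

Using $n(g-n)\le g^2/4$ and $g>w\ge1$, we obtain

$$
\mathcal R^2\ge\frac8{g^2}\sum_{n=1}^wn\tilde\nu_n>\frac4{f^2}-\frac{4w(w+1)+8}{g^2}>\frac4{f^2}-16 .
$$

Now let $w=0$ and $M^2\ge2$. Here $N_L=-1$, so (3.9) gives $g<\sqrt2f<\frac14$. From (2.5) we have $|K|\le n_R+1$, and hence $|S|\le N_R+1\le\frac12M^2+1$. By (4.1), $J\ne0$. Put $z=f^2|J|$.

If $J>0$, then $J\le\frac12(M^2+1)\le\frac34M^2$. Eq. (4.1) gives $z>M^2/J-2g>\frac56$.

So $z<\frac45$ is possible only for $J<0$. In that case $\frac12-S\le\frac12(M^2+3)\le\frac54M^2<M^2/z$, while (4.1) gives $z|J|-M^2>2g|J|$. Therefore

$$
l=|J|-\left(\tfrac12-S\right)>\frac{z|J|-M^2}{z}>\frac{2g}{f^2},
$$

and $\mathcal R^2\ge2l/g>4/f^2$.

It remains to treat $z\ge\frac45$. Put $k=|K-\frac12|$ and $B=2\sum_n|n-g|\nu_n$. From $2n_R\ge K^2-1$ and $0<g<1$ we get

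$$
2(N_R-gJ)=B+2n_R-2g\left(K-\tfrac12\right)\ge B+k^2-k-\tfrac34 .
$$

By (3.11), $\kappa^2>0$ then implies $B<f^2J^2-k^2+k+\frac34$. On the other hand, (3.5) and the Cauchy–Schwarz inequality give

$$
(|J|-k)^2\le\Big(\sum_n\nu_n\Big)^2\le\tfrac14B\,\mathcal R^2 .
$$

Suppose that (4.4) fails, so that $\mathcal R^2\le4\beta/f^2$ with $\beta=1-4f^2\in(0,1)$. The last two inequalities then imply

$$
f^2(|J|-k)^2-\beta\left(f^2J^2-k^2+k+\tfrac34\right)<0 .
$$

The left side is identically equal to

$$
(1-\beta)\left(2z-\tfrac12k\right)^2+\beta\left[\left(k-z-\tfrac12\right)^2+3z^2-z-1\right].
$$

This is positive, because $3z^2-z-1>0$ for $z\ge\frac45$. The contradiction completes the proof of (4.4).

The leading term of (4.4) cannot be improved. Take a generic field and the states of Section 3.3 with $J=-\frac12$, $r=0$ and odd $w\to\infty$, keeping $s$ and $p_R$ small and $p_\perp$ bounded. They have all $\nu_n=0$, $N_R=-\frac12(w+1)$ and $Q=w/f+O(1)$. With $n_L=0$ and only the modes $1\le n\le w$ excited, level matching requires

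$$
\sum_{n=1}^wn\tilde\nu_n=\tfrac12w^2\left(f^{-2}-1\right)+O(w).
$$

Put these quanta in the mode $n=\frac12(w+1)$, with at most one quantum in a lower mode to absorb the remainder. Then (4.3) gives $\mathcal R^2\to4/f^2-4$.

## 5. Other models with a uniform field

### 5.1. The supersymmetric heterotic models

In the 'left' and 'left-right symmetric' heterotic models of [1], the right-movers are those of the bosonic string. The operator $K$ is absent in the first model and is an internal gauge charge in the second. In both, (3.4)–(3.6) apply to the states with $p=0$, $K=0$ and $n_R=0$.

Let $f<1$. For a large integer $m$, choose a negative $J\in\mathbf Z+\frac12$ with $m<f^2|J|\le m+f^2$. Take $w=m$ and $\nu_m=|J|-m-\frac12$, which is positive for large $m$, with the other $\nu_n$ zero. Level matching is solved with the modes $\tilde\nu_{\pm1}$ as before. Eq. (3.12) gives $N'=\frac12m^2$, so

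$$
\kappa^2=f^2J^2-2s|J|-m^2>f^2(1-f^2)J^2-2f^2|J| . \tag{5.1}
$$

The growth rates are thus unbounded in these two models as well.

In the left model there are no coupled fermions to cancel a zero-point term $-\frac12\gamma^2$ in $L_0$ and $\tilde L_0$. This term is omitted in [1], and is kept for the bosonic string in [5]. For $p=0$, keeping it amounts to the replacements $E\to E\sqrt{1+f^2}$ and $f\to f/\sqrt{1+f^2}$ in (3.4). The conclusion therefore holds with either prescription.

### 5.2. A field in several planes

The background remains exact for any constant $F_{ij}$ [3]. Let the field have strengths $f_1,\dots,f_d$ in $d\le3$ orthogonal planes, with $8-2d$ dimensions compactified, in the right heterotic or type II model.

Each plane contributes its own terms to (3.4)–(3.6), with $\gamma_a=f_a(Q+E)$. Complex energies therefore have $\mathrm{Re}\,E=-\sum_af_aJ_a$ and $g_a=f_a(Q+\mathrm{Re}\,E)$. The bounds (2.5) become $n_R\ge\frac12(\sum_aK_a^2-1)$ in the NS sector and $n_R\ge\frac12\sum_a(K_a^2-\frac14)$ in the R sector. Applying (3.12) in each plane gives

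$$
(\mathrm{Im}\,E)^2=(\mathrm{Re}\,E)^2-2\sum_as_a|J_a|-2r+\theta-p_R^2-p_3^2 . \tag{5.2}
$$

Here $\theta=1$ in the NS sector with $\sum_am_a$ odd, and $\theta=0$ otherwise. The states of Section 3.2, taken plane by plane, realize every $r\ge0$, provided that no $g_a$ is an integer and some $|g_a|>1$.

Suppose that $(\sum_ac_af_a)e\neq q_L$ for every non-zero rational vector $(c_a)$ and every $q\in\Gamma$. The argument of Section 3.3 then applies with $(\mathbf R/2\mathbf Z)^d$ in place of $\mathbf R/2\mathbf Z$. The complex spectrum is (1.1) with $fJ$ replaced by $\sum_af_aJ_a$, where the $J_a$ are all in $\mathbf Z+\frac12$ or all in $\mathbf Z$.

Taking $q=0$ shows that the $f_a$ are rationally independent. For $d=2,3$ the complex energies are consequently dense in the whole region $\mathrm{Re}\,E^2\ge-2/\alpha'$.

## 6. Concluding remarks

We have found all complex energies of the right heterotic and type II strings in a uniform magnetic field. The tachyons of [1] lie in the two sectors with $|\mathrm{Re}\,\gamma|<1$. Only there are the growth rates bounded by the string scale, and only there does the left-moving GSO projection remove the tachyons. For a generic field the full set (1.1) is the same with and without space-time supersymmetry.

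There is no conflict with the supersymmetry algebra. The unbroken supercharges act on the left-moving fermions and do not change $J$ or $N_L$, so the complex levels are Bose–Fermi degenerate. To deduce that $E$ is real, one would also need a conserved positive inner product. The usual construction of one is not available, because the surfaces of constant $t$ in (2.1) are not spacelike beyond $\rho=2/f$.

The bound (4.4) shows that the higher-level tachyons reach this radius, up to a string-scale correction. It gives a quantitative form, in this model, to the link with closed timelike curves proposed in [9,10]. It also suggests that these states tell us little about a weak field confined to a region much smaller than $1/f$.

Our results concern the tree-level mode spectrum. We have not shown that the modes condense, and the background has no Cauchy surface on which their evolution could be posed in the usual way. In particular, the neutral solutions also solve the constraints of the uncompactified plane wave, where one normally fixes a real light-cone momentum and never meets them. The fate of the tachyons in the interacting theory remains open.
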